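# Delay-free setpoint regulation of a state-delayed reaction–diffusion equation, and the limits of error feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lhachemi, Malik and Shorten regulate a boundary value of a state-delayed reaction–diffusion equation with an integrator that must reproduce the delay of the plant. We show that no knowledge of the delay is needed. One delay-free PI law, using finitely many modes, works for all measurable bounded delays. For constant delays, one explicit finite-dimensional controller, measuring only the tracking error, works for all space-dependent reaction coefficients of a given, arbitrarily large size. These two results cannot be merged. If the delayed term is large, every finite-dimensional linear time-invariant error feedback is destabilized by a smooth periodic delay.

## 1. The problem and previous results

For $t>0$ and $0<x<1$ consider

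$$
\begin{aligned}
&y_t=y_{xx}+\sum_j c_j(x)\,y(t-h_j(t),x)+f(t,x),\\
&y_x(t,0)=\beta y(t,0),\qquad y(t,1)=u(t),\qquad z(t)=y(t,0).
\end{aligned}\tag{1}
$$

The sum is finite, $c_j\in L^\infty(0,1)$, $\beta\ge0$, and the delays $h_j:[0,\infty)\to[0,H]$ are measurable. An undelayed reaction term corresponds to $h_j=0$. The initial history is $\phi\in C([-H,0];L^2(0,1))$.

The output $z$ must track a reference $r$ despite the source $f$ and a disturbance $p$ added to the input. The signals $r$, $p$ and $f$ (with values in $L^2$) are measurable and locally bounded.

The plant of [1] has reaction term $by+cy(t-h(t))$ with constants $b,c$. It takes the form (1), with $\beta=\cot\theta$, after reflecting $x$ and rescaling time.

The best previous results that I know of are the following.

* **Regulation with a state delay.** Lhachemi, Malik and Shorten [1] use finitely many modes of $y$ and an integrator containing the term $c\{\zeta(t-h(t))-\zeta(t)\}$. The coefficients are known. The delay is continuous, bounded away from zero, and known at each instant up to a sufficiently small error. Their main theorem gives exponential input-to-state stability in $L^2$. Their tracking estimate requires classical solutions and involves $\dot p$.
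* **Stabilization with a state delay.** State feedback is treated in [2, 3, 4]. Lhachemi and Shorten [5] stabilize from one boundary measurement, allowing variable diffusion and general boundary conditions. Their coefficients are known, $c$ and $h$ are constant, and their observer contains the exact delay.
* **Related problems without a state delay.** Finite-dimensional output-feedback regulators for known coefficients are constructed by Lhachemi and Prieur [6] and by Li, Fridman and Weiss [7], who also treat measurement delays. Liu et al. [8] consider stabilization with a known nonlinearity of arbitrary Lipschitz constant, using interior sensors whose number grows with that constant.

## 2. Results

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,1)$. Let $A=-\partial_x^2$ with boundary conditions $\psi'(0)=\beta\psi(0)$ and $\psi(1)=0$. Put

$$
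\varphi_s(x)=\cosh(\sqrt s\,x)+\beta\frac{\sinh(\sqrt s\,x)}{\sqrt s},\qquad D(s)=\varphi_s(1),\qquad \ell_s=\frac{\varphi_s}{D(s)}.
$$

Our controllers depend on a number $L\ge1$. The plant and the decay rate $\kappa$ are required to satisfy

$$
\beta\le L,\qquad 0<\kappa\le L/2,\qquad e^{2\kappa H}\sum_j\|c_j\|_\infty\le L. \tag{2}
$$

If $\beta\le L$ and $\sum_j\|c_j\|_\infty<L$, then (2) holds for **every** $H$ with some $\kappa>0$. If a bound on $H$ is known, any prescribed rate is obtained by increasing $L$.

**Definition.** A controller with state $\xi$ *regulates with rate $\kappa$* if the following holds for all $r_e,p_e\in\mathbb R$ and $f_e\in L^2$. The closed loop with these constant inputs has an equilibrium with $y_e(0)=r_e$. For arbitrary inputs and initial data, the deviations from this equilibrium, marked by tildes, satisfy for $t>0$

$$
\begin{aligned}
&\|\tilde y(t)\|+|\tilde\xi(t)|+|\tilde u(t)|+\min(1,t)^{1/4}\sup_{0\le x<1}|\tilde y(t,x)|\\
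&\quad\le Ce^{-\kappa t}\Big(\sup_{[-H,0]}\|\tilde\phi\|+|\tilde\xi(0)|\Big)
+C\sup_{0\le\tau\le t}e^{-\kappa(t-\tau)}\big(|\tilde r(\tau)|+|\tilde p(\tau)|+\|\tilde f(\tau)\|\big).
\end{aligned}\tag{3}
$$

In particular, $z(t)\to r_e$ whenever $(r,p,f)\to(r_e,p_e,f_e)$.

**Theorem 1 (unknown time-varying delays).** Let $L\ge1$, $\beta\in[0,L]$ and $K=D(400L^2)$.

(a) There is a finite linear combination $k$ of eigenfunctions of $A$ such that

$$
u=\langle k,y\rangle+K\xi+p,\qquad \dot\xi=L(r-z) \tag{4}
$$

regulates with rate $\kappa$ every plant satisfying (2) with constant $c_j$ and measurable delays. The function $k$ and the constant $C$ depend only on $L$ and $\beta$.

(b) Suppose that $\bar c=\sum_jc_j$ is known and $f_e=0$, as in [1]. Then the same holds with $z$ in (4) replaced by $\langle\chi,y\rangle$, where $\chi$ is also a finite combination of eigenfunctions. Now $k$, $\chi$ and $C$ may depend on $\bar c$.

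Part (b) uses the same kind of measurement as [1] and strengthens both theorems of that paper. The controller needs no information on the delay, which may be discontinuous or vanish. The tracking estimate holds for all mild solutions, without a compatibility condition and without $\dot p$. Part (a) also dispenses with the values of the reaction coefficients.

**Theorem 2 (error feedback, unknown plant).** Let $L\ge1$ and let $N\ge2\cdot10^6L^2$ be an integer. Let $K(sI-F)^{-1}G$ be a minimal realization of

$$
Q(s)=\frac{N\cosh\sqrt{50L}}{s}\prod_{n=1}^N\frac{1+s/\mu_n}{1+s/(\pi N)^2},
\qquad \mu_n=50L+(n-\tfrac12)^2\pi^2 .
$$

Then the controller $\dot\xi=F\xi+G(r-z)$, $u=K\xi+p$ regulates with rate $\kappa$ every plant satisfying (2) with $c_j\in L^\infty(0,1)$ and constant delays. The constant $C$ depends only on $L$, $\kappa$ and the controller.

This controller depends on neither the $c_j$, the $h_j$ nor $\beta$. For this sensor and actuator configuration, it removes the knowledge of the delay and the reaction coefficients required in [5]. It also allows a space-dependent delayed term and adds regulation.

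**Theorem 3 (an obstruction).** Let $b\in\mathbb R$, $\beta\ge0$ and $0\le h_m<h_M$. There is $c_0$ with the following property. Consider (1) with $f=0$ and reaction term $by+cy(t-h(t))$, where $|c|\ge c_0$. For every real controller

$$
\dot\xi=F\xi-Gz,\qquad u=K\xi-Jz, \tag{5}
$$

of any finite dimension, there are a smooth periodic $h:\mathbb R\to[h_m,h_M]$ and a closed-loop solution with

$$
\limsup_{t\to\infty}e^{-t/2}\big(\|y(t)\|+|\xi(t)|\big)=\infty .
$$

Thus, within this class of controllers, Theorem 1 needs a measurement other than the tracking error, and Theorem 2 cannot be extended to arbitrary time-varying delays.

**Scope and credit.** The diffusion coefficient is constant and known throughout. The numerical constants are not optimized, and I do not claim that these gains are practical.

Theorem 1 combines backstepping [9], used with state delays in [2, 3], with a forwarding variable as in [10]. Theorem 2 adapts the high-gain principle for minimum-phase systems [11] to infinite relative degree. Theorem 3 uses three known ideas: Bode's sensitivity integral [12], the transfer of energy between frequencies by time-varying perturbations [13], and the averaging of fast delays into distributed delays [14].

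## 3. Preliminaries

### Solutions

A solution of $y_t=y_{xx}+g$, with the boundary conditions and output of (1), consists of $y\in C([0,\infty);L^2)$ and $u,z\in L^1_{\rm loc}$ such that

$$
\frac d{dt}\langle y,\psi\rangle=\langle y,\psi''\rangle-\psi'(1)u+(\psi'(0)-\beta\psi(0))z+\langle g,\psi\rangle \tag{6}
$$

for all $\psi\in H^2(0,1)$ with $\psi(1)=0$. Given $y(0)$, $u$ and $g$, testing with eigenfunctions determines $y$, and one more test function determines $z$. The solution is the usual mild one:

$$
y(t)=e^{-tA}y(0)+\int_0^te^{-(t-\tau)A}g(\tau)\,d\tau+\int_0^tP(t-\tau)u(\tau)\,d\tau,\qquad z(t)=y(t,0). \tag{7}
$$

Here $P(t)=-\sum_n e_n'(1)e^{-\lambda_nt}e_n$, where $(\lambda_n,e_n)_{n\ge1}$ are the normalized eigenpairs of $A$. They satisfy

$$
(n-\tfrac12)\pi\le\sqrt{\lambda_n}<n\pi,\qquad \|e_n\|_\infty\le\sqrt2,\qquad |e_n'(1)|\le\sqrt{2\lambda_n}.
$$

Hence

$$
\|e^{-tA}\|_{L^2\to L^\infty}\le Ct^{-1/4},\qquad \|A^\alpha P(t)\|\le Ct^{-3/4-\alpha}\quad(\alpha=0,\tfrac18). \tag{8}
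$$

By the maximum principle, $e^{-tA}$ preserves positivity and $P\ge0$. Also

$$
\int_0^\infty e^{-st}P(t,x)\,dt=\ell_s(x)\in(0,1]\qquad(s\ge0,\ 0\le x<1). \tag{9}
$$

The function $P(\cdot,0)$ is bounded, because its Laplace transform $1/D$ is integrable on the imaginary axis. All these bounds are uniform for $\beta\in[0,L]$.

**Lemma 4.** Let $\Delta$ be a linear operator from continuous to measurable $L^2$-valued functions, with $\|\Delta y(t)\|\le L\sup_{[0,t]}\|y\|$. Consider the loop with source $\Delta y+g$ and

$$
u=K\xi-Jz+\langle k,y\rangle+p,\qquad\dot\xi=F\xi-Gz+\gamma,
$$

where $g,\gamma$ are locally square integrable and $p$ is locally bounded. Put $z^0(t)=(e^{-tA}y(0))(0)$. There is a unique solution with $(y,\xi,z-z^0)$ continuous, and

$$
\|y(t)\|+|\xi(t)|+|z(t)-z^0(t)|\le Ce^{Ct}\Big(\|y(0)\|+|\xi(0)|+\|(g,\gamma)\|_{L^2(0,t)}+\sup_{[0,t]}|p|\Big).
$$

The constant depends only on $L$ and the controller. The same holds if the controller uses $\langle\chi,y\rangle$ in place of $z$.

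*Proof.* Formula (7) and the integrated equation for $\xi$ form a Volterra system for $(y,\xi,z-z^0)$. Its kernels are bounded by $C(1+t^{-3/4})$. It is therefore a contraction in the supremum norm with weight $e^{-\omega t}$, for large $\omega$.

The inhomogeneous terms are continuous and obey the stated bound. The only borderline term is $JP*z^0$. By (8) it is bounded by

$$
C\|y(0)\|\int_0^t(t-\tau)^{-3/4}\tau^{-1/4}\,d\tau=C'\|y(0)\|.
$$

It is continuous when $y(0)$ is in the domain of $A$, hence for all $y(0)$ by density. ∎

### A reduction for Theorems 1 and 2

Define $y_e$ by the Cauchy problem

$$
y_e''+\sum_jc_jy_e+f_e=0,\qquad y_e(0)=r_e,\quad y_e'(0)=\beta r_e .
$$

Choose $\xi_e$ so that $u_e=y_e(1)$. In Theorem 1 this is possible because $K\ne0$. In Theorem 2, take $\xi_e$ in the line $\ker F$, on which $K$ does not vanish by observability. In Theorem 1(b) we will arrange $\langle\chi,\varphi_{-\bar c}\rangle=1$, so that $\langle\chi,y_e\rangle=r_e$. In each case this gives an equilibrium. Subtract it and drop the tildes.

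Write the reaction and source terms of (1) as $\Delta y+g$, where

$$
\Delta y(t)=\sum_jc_j\,y(t-h_j(t))\mathbf 1_{t\ge h_j(t)},\qquad
g(t)=f(t)+\sum_jc_j\,\phi(t-h_j(t))\mathbf 1_{t<h_j(t)}.
$$

For $T>0$ let $[v]=\sup_{0\le t\le T}e^{\kappa t}|v(t)|$, using the $L^2$ norm for functions of $x$. Put

$$
E_T=\sup_{[-H,0]}\|\phi\|+|\xi(0)|+[r]+[p]+[f].
$$

By (2), $[\Delta v]\le L[v]$ and $[g]\le LE_T$. It suffices to prove, with $C$ independent of $T$, that

$$
[y]+[\xi]\le CE_T. \tag{10}
$$

Indeed, (10) bounds $[u]$ and $[\Delta y+g]$. Formula (7), started at time $\max(0,t-1)$, then gives the pointwise bound in (3) by (8) and (9).

## 4. Proof of Theorem 1

Put $M=400L^2$, so that $K=D(M)$, and put $M'=M-\kappa-L$.

**Step 1: backstepping.** By [9], the problem

$$
\Gamma_{xx}-\Gamma_{x'x'}=M\Gamma,\qquad \Gamma_{x'}(x,0)=\beta\Gamma(x,0),\qquad \Gamma(x,x)=-Mx/2
$$

has a $C^2$ solution on $0\le x'\le x\le1$. The Volterra operator

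$$
\mathcal Ty(x)=y(x)-\int_0^x\Gamma(x,x')y(x')\,dx'
$$

is boundedly invertible on $L^2$. It commutes with $\Delta$ because the $c_j$ are constant.

Let $k_0=\Gamma(1,\cdot)$. For a test function $\psi$ as in (6), the adjoint $\mathcal T^*$ preserves $\psi(1)=0$, $\psi'(1)$ and $\psi'(0)-\beta\psi(0)$. Two integrations by parts give

$$
(\mathcal T^*\psi)''=\mathcal T^*(\psi''-M\psi)+\psi'(1)k_0 .
$$

Take $k=k_0$ for now. Then $w=\mathcal Ty$ satisfies (6) with source $-Mw+\Delta w+\mathcal Tg$, boundary input $K\xi+p$, and the same output $z$.

**Step 2: a pointwise bound.** Let $\mathcal Rv(t)=\int_0^te^{-(t-\tau)(A+M)}v(\tau)\,d\tau$. Then

$$
[\mathcal R\Delta v]\le\frac L{M-\kappa}[v]\le\tfrac12[v].
$$

By (7) and (9), $w=w^1+w^2$, where $[w^2]\le CE_T$ and

$$
w^1=\sum_{n\ge0}(\mathcal R\Delta)^nw^0,\qquad w^0(t)=K\int_0^te^{-M(t-\tau)}P(t-\tau)\xi(\tau)\,d\tau .
$$

By (9), $e^{\kappa t}|w^0(t,x)|\le K[\xi]\,\ell_{M-\kappa}(x)$. By positivity, a bound $e^{\kappa t}|v(t,\cdot)|\le\Phi$ on $[0,T]$ implies

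$$
e^{\kappa t}|\mathcal R\Delta v(t,\cdot)|\le L(A+M-\kappa)^{-1}\Phi .
$$

Since $\ell_{M'}=\ell_{M-\kappa}+L(A+M-\kappa)^{-1}\ell_{M'}$, summing the series gives

$$
e^{\kappa t}|w^1(t,x)|\le K[\xi]\,\ell_{M'}(x)\qquad(t\le T,\ \text{a.e. }x). \tag{11}
$$

Let $\psi_*(x)=\sinh(\sqrt M(1-x))/(K\sqrt M)\ge0$. It satisfies

$$
\psi_*''=M\psi_*,\qquad \psi_*(1)=0,\qquad \psi_*'(1)=-1/K,\qquad \psi_*'(0)-\beta\psi_*(0)=-1 .
$$

Green's formula gives $(M-M')\langle\psi_*,\ell_{M'}\rangle=1/D(M')-1/D(M)$.

For $\sigma>0$, the function $D(\sigma^2)=\cosh\sigma+\beta\int_0^1\cosh(\sigma x)\,dx$ has logarithmic derivative at most $1$. Hence $D(M)/D(M')\le\exp((M-M')/\sqrt M)$, where the exponent is less than $1$. Therefore

$$
K\langle\psi_*,\ell_{M'}\rangle=\frac{D(M)/D(M')-1}{M-M'}\le\frac2{\sqrt M}=\frac1{10L}. \tag{12}
$$

**Step 3: choice of a test function.** We choose $\psi$ so that, with $a=-K\psi'(1)$,

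$$
5LK\|\psi-\psi_*\|+2|a-1|\le\tfrac14 . \tag{13}
$$

In case (a), take $\psi=\psi_*$.

In case (b), write $\chi=\mathcal T^*\chi_1$ and take $\psi=(A+M)^{-1}\chi_1$. The Green function of $A+M$ is $\varphi_M(\min(x,x'))\,\psi_*(\max(x,x'))$. So for $\chi_1=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}$ and $\varepsilon\to0$,

$$
\psi\to\psi_*\ \text{in }L^2,\qquad a=\langle\chi_1,\varphi_M\rangle\to1,\qquad \langle\chi,\varphi_{-\bar c}\rangle=\langle\chi_1,\mathcal T\varphi_{-\bar c}\rangle\to1 .
$$

These three quantities depend continuously on $\chi\in L^2$. Fix a small $\varepsilon$, approximate $\chi$ by a finite combination of eigenfunctions, and rescale by a factor close to $1$. This achieves both (13) and $\langle\chi,\varphi_{-\bar c}\rangle=1$.

**Step 4: the integrator.** Let $z_m$ be the measured output, namely $z$ in (a) and $\langle\chi,y\rangle$ in (b). By (6), $v=\langle w,\psi\rangle$ satisfies

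$$
\dot v=-z_m+a(\xi+p/K)+\Delta v+\langle\mathcal Tg,\psi\rangle .
$$

The term $z_m$ cancels in the equation for $\eta=\xi-Lv$:

$$
\dot\eta=-L\eta-L^2v-L\Delta v-L(a-1)\xi+d,\qquad[d]\le CE_T .
$$

Since $L-\kappa\ge L/2$, we get $[\eta]\le4L[v]+2|a-1|[\xi]+CE_T$. Thus

$$
[\xi]\le5L[v]+2|a-1|[\xi]+CE_T .
$$

On the other hand, (11), (12) and $\ell_{M'}\le1$ give

$$
[v]\le\Big(\frac1{10L}+K\|\psi-\psi_*\|\Big)[\xi]+CE_T .
$$

By (13), $[\xi]\le\frac34[\xi]+CE_T$. Together with (11), this proves (10) for $k=k_0$. The constant is independent of $T$, $\kappa$ and the delays.

**Step 5: finitely many modes.** Replacing $k_0$ by $k$ amounts to adding $\langle k-k_0,y\rangle$ to $p$. Hence

$$
[y]+[\xi]\le CE_T+C\|k-k_0\|\,[y].
$$

Take for $k$ a partial sum of the eigenfunction expansion of $k_0$ with $C\|k-k_0\|\le\frac12$. ∎

## 5. Proof of Theorem 2

The key point is that all admissible plants have the same leading behaviour at high frequency, and $Q$ approximately cancels it.

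**Lemma 5.** Let $\operatorname{Re}s\ge-L$ and $\beta\in[0,L]$, and let $q$ be a complex function with $\|q\|_\infty\le L$. Let $\varphi$ solve $\varphi''=(s-q)\varphi$, $\varphi(0)=1$, $\varphi'(0)=\beta$. Then

$$
\left|\frac{s\varphi(1)+sQ(s)}{\cosh\sqrt{s+50L}}-(s+N)\right|\le\tfrac12|s+N| .
$$

*Proof.* For $a\in\{2,50\}$ let $\sigma_a=\sqrt{s+aL}$, so that $|\arg\sigma_a|\le\pi/4$. Variation of constants gives

$$
\varphi(x)=\cosh\sigma_ax+\beta\frac{\sinh\sigma_ax}{\sigma_a}-\int_0^x\frac{\sinh\sigma_a(x-x')}{\sigma_a}\,(aL+q(x'))\,\varphi(x')\,dx' .
$$

By Gronwall's inequality, $e^{-x\operatorname{Re}\sigma_a}|\varphi(x)|\le(1+L/|\sigma_a|)\,e^{(a+1)Lx/|\sigma_a|}$. Consequently

$$
|\varphi(1)|\le e^{\operatorname{Re}\sigma_2+4L/|\sigma_2|},\qquad
|\varphi(1)-\cosh\sigma_{50}|\le e^{\operatorname{Re}\sigma_{50}}\big(e^{52L/|\sigma_{50}|}-1\big). \tag{14}
$$

Since $|\sigma_2|^2\ge L$, we have $|\sigma_{50}|\le7|\sigma_2|$. Thus

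$$
\operatorname{Re}(\sigma_{50}-\sigma_2)=\operatorname{Re}\frac{48L}{\sigma_{50}+\sigma_2}\ge\frac{48L}{8\sqrt2\,|\sigma_2|}\ge\frac{4L}{|\sigma_2|}.
$$

Also $|\cosh\sigma_{50}|\ge\frac13e^{\operatorname{Re}\sigma_{50}}$, because $\operatorname{Re}\sigma_{50}\ge7$. Put $\rho=\varphi(1)/\cosh\sigma_{50}$ and $\varepsilon=52L/|\sigma_{50}|$. Then (14) yields

$$
|\rho-1|\le\min\{4,\,3(e^\varepsilon-1)\}\le6\varepsilon .
$$

We have $|s|\le|\sigma_{50}|^2$ and $|s+N|\ge\max(|s|,N-L)$. Therefore

$$
|s(\rho-1)|\le312L|s|^{1/2}\le\frac{312L}{\sqrt{N-L}}\,|s+N|\le\tfrac14|s+N|. \tag{15}
$$

Next, Euler's product gives $\cosh\sigma_{50}=\cosh\sqrt{50L}\,\prod_{n\ge1}(1+s/\mu_n)$. So

$$
\frac{sQ(s)}{\cosh\sigma_{50}}=NW(s),\qquad W(s)=\prod_i(1+s/m_i)^{-1},
$$

where the $m_i$ consist of $N$ copies of $(\pi N)^2$ and the $\mu_n$ with $n>N$. Since $\mu_n\ge\pi^2n(n-1)$, we have $\tau:=\sum_i1/m_i\le2/(\pi^2N)$.

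Each partial product $W_i$ has modulus at most $(1-L\tau)^{-1}$. Telescoping gives $1-W=\sum_i(s/m_i)W_i$. Hence

$$
N|W-1|\le\frac{N\tau}{1-L\tau}\,|s|\le\tfrac14|s+N| .
$$

Adding this to (15) proves the lemma. ∎

**The resolvent.** For $\operatorname{Re}s\ge-2\kappa$, the function $q=\sum_jc_je^{-sh_j}$ satisfies $\|q\|_\infty\le L$. Consider

$$
\begin{aligned}
&sY=Y''+qY+\hat g,\qquad Y'(0)=\beta Y(0),\qquad Y(1)=K\Xi+\hat p,\\
&(sI-F)\Xi=-GY(0)+\hat\gamma .
\end{aligned}\tag{16}
$$

We claim that on this half-plane (16) is uniquely solvable, the solution operator is holomorphic in $s$, and

$$
\|Y\|+|\Xi|\le C\big(\|\hat g\|+|\hat p|+|\hat\gamma|\big) \tag{17}
$$

uniformly in $s$ and in the plant.

Write $Y=Z\varphi+Y_0$, where $Y_0$ solves the differential equation with zero Cauchy data at $0$. Then (16) becomes

$$
\begin{pmatrix}\varphi(1)&-K\\G&sI-F\end{pmatrix}\begin{pmatrix}Z\\\Xi\end{pmatrix}=\begin{pmatrix}\hat p-Y_0(1)\\\hat\gamma\end{pmatrix}. \tag{18}
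$$

The determinant is $(s+\pi^2N^2)^N\,(s\varphi(1)+sQ(s))$. By Lemma 5 its modulus is at least $1$. Cramer's rule gives unique solvability and holomorphy. With Gronwall's inequality for $\varphi$ and $Y_0$, it also gives (17) on bounded sets of $s$.

For large $|s|$, use

$$
Y=(s+A)^{-1}(qY+\hat g)+(K\Xi+\hat p)\,\ell_s .
$$

As $|s|\to\infty$ in $\operatorname{Re}s\ge-L$, the norm $\|\ell_s\|_\infty$ stays bounded, $(sI-F)^{-1}\to0$, and

$$
\|(s+A)^{-1}\|_{L^2\to L^\infty}^2\le2\sum_n|s+\lambda_n|^{-2}\to0 .
$$

After substituting $\Xi=(sI-F)^{-1}(\hat\gamma-GY(0))$, the terms containing $Y$ on the right can be absorbed in the supremum norm. This proves (17).

**Return to the time domain.** First take zero initial values and inputs $(g,p,\gamma)$ supported in $[0,T]$. By Lemma 4 the solution has a Laplace transform for large $\operatorname{Re}s$, and by (6) this transform solves (16). Estimate (17) and the Paley–Wiener theorem give

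$$
\int_0^Te^{4\kappa t}\big(\|y\|^2+|\xi|^2\big)\,dt\le C\int_0^Te^{4\kappa t}\big(\|g\|^2+|p|^2+|\gamma|^2\big)\,dt .
$$

By causality, the support assumption can be dropped.

For general initial values, subtract $y^0=e^{-t(A+2L)}y(0)$ and $\xi^0=e^{-2Lt}\xi(0)$. This adds to $g$, $p$ and $\gamma$, respectively,

$$
\Delta y^0+2Ly^0,\qquad K\xi^0,\qquad (F+2L)\xi^0-Gy^0(\cdot,0).
$$

Because the delays are constant, (2) shows that $\Delta$ has norm at most $L$ on $L^2(e^{4\kappa t}dt;L^2)$. By this and (8), the added terms have weighted $L^2$ norm at most $C(\|y(0)\|+|\xi(0)|)$. Taking $\gamma=Gr$, and letting $C$ depend on $\kappa$, we obtain

$$
\int_0^Te^{4\kappa t}\big(\|y\|^2+|\xi|^2+\|\Delta y\|^2\big)\,dt\le Ce^{2\kappa T}E_T^2 .
$$

For $T\ge1$ it follows that $\|\Delta y\|_{L^2(T-1,T)}\le Ce^{-\kappa T}E_T$, and that some $t_0\in[T-1,T]$ satisfies $\|y(t_0)\|+|\xi(t_0)|\le Ce^{-\kappa T}E_T$. Apply Lemma 4 from time $t_0$, treating $\Delta y+g$ as a given source. This yields

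$$
\|y(T)\|+|\xi(T)|\le Ce^{-\kappa T}E_T .
$$

For $T\le1$ the same bound follows directly from Lemma 4. Since $E_T$ is nondecreasing, (10) follows. ∎

## 6. Proof of Theorem 3

Let $Q(s)=J+K(sI-F)^{-1}G$, and let $\mu$ be normalized Lebesgue measure on $[h_m,h_M]$. A *density* is a continuous function $\varrho(t,\theta)\ge0$ with $\int\varrho(t,\theta)\,d\mu(\theta)=1$ for all $t$. The *relaxed loop* is the closed loop with $y(t-h(t))$ replaced by

$$
\int y(t-\theta)\,\varrho(t,\theta)\,d\mu(\theta).
$$

We first destabilize a relaxed loop and then approximate it by a true delay.

In Sections 6.1 and 6.2, constants and thresholds for "large" depend only on $b,\beta,h_m,h_M$. They never depend on the controller.

### 6.1 Two lemmas

**Lemma 6.** There are $\delta,\bar\omega>0$ with the following property. Let $s_j=1+i\omega_j$, where $\omega_1>0$ and $\omega_2\ge\max(\bar\omega,2\omega_1)$. For complex $w_1,w_2$ with $|w_j|\le\delta\min(1,\omega_1)$, there is a density $\varrho(\theta)$, depending continuously on $(w_1,w_2)$, such that

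$$
\int e^{-s_j\theta}(\varrho-1)\,d\mu=w_j\qquad(j=1,2).
$$

*Proof.* Consider the Gram matrix in $L^2(\mu)$ of the five uniformly bounded functions

$$
1,\quad e^{-\theta}\cos\omega_1\theta,\quad\frac{e^{-\theta}\sin\omega_1\theta}{\min(1,\omega_1)},\quad e^{-\theta}\cos\omega_2\theta,\quad e^{-\theta}\sin\omega_2\theta .
$$

The block of the first three is positive definite and continuous in $\omega_1$. As $\omega_1\to0$ it tends to the Gram matrix of $1,e^{-\theta},\theta e^{-\theta}$. As $\omega_1\to\infty$ it tends to a positive diagonal matrix. It is therefore uniformly positive definite.

The block of the last two tends to a positive multiple of the identity as $\omega_2\to\infty$. The cross terms are $O(1/\omega_2)$ by integration by parts, since $\omega_2\pm\omega_1\ge\omega_2/2$.

So for large $\bar\omega$ the Gram matrix has a uniformly bounded inverse. Take $\varrho-1$ in the span of the five functions, with mean zero and the prescribed moments. Then $\|\varrho-1\|_\infty\le C\delta\le1$ for small $\delta$. ∎

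**Lemma 7.** If $\operatorname{Re}\sqrt\zeta$ is large and $|v|\le\pi$, there is $\zeta'$ with $D(\zeta')=e^vD(\zeta)$ and $|\zeta'-\zeta|\le6|v||\zeta|^{1/2}$.

*Proof.* For large $\operatorname{Re}\sigma$,

$$
2D(\sigma^2)=e^{\sigma+\epsilon(\sigma)},\qquad\epsilon(\sigma)=\log\big(1+\beta/\sigma+(1-\beta/\sigma)e^{-2\sigma}\big), \tag{19}
$$

with $|\epsilon|,|\epsilon'|\le\frac12$. Take $\sigma=\sqrt\zeta$. The map $\eta\mapsto v+\epsilon(\sigma)-\epsilon(\sigma+\eta)$ is a contraction of the disc $|\eta|\le2|v|$. For its fixed point, put $\zeta'=(\sigma+\eta)^2$. ∎

### 6.2 Instability of a relaxed loop

**Proposition 8.** For large $|c|$ and every controller (5), there are $T>0$, a $T$-periodic density, and a nonzero complex solution of the relaxed loop with

$$
(y,\xi)(t+T)=\lambda\,(y,\xi)(t)\quad(t\in\mathbb R),\qquad|\lambda|\ge e^T .
$$

*Proof.* Suppose that some controller admits no such solution.

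**Step 1: one frequency.** Let $\operatorname{Re}s\ge1$, let $\varrho$ be independent of $t$, and put $m=b+c\int e^{-s\theta}\varrho\,d\mu$. Look for a solution $e^{st}(Z\varphi_{s-m},\Xi)$. As in (18), a nonzero one exists if a determinant vanishes. Hence

$$
\det(sI-F)\,\big(D(s-m)+Q(s)\big)\ne0, \tag{20}
$$

where $\det(sI-F)Q(s)$ is read as a polynomial. In particular, $sI-F$ is invertible wherever $Q(s)$ is finite and $\operatorname{Re}s\ge1$.

For $\varrho=1$, define

$$
\zeta(s)=s-b-c\int e^{-s\theta}\,d\mu,\qquad S(s)=\frac{D(\zeta(s))}{D(\zeta(s))+Q(s)} .
$$

By (20), $S$ is holomorphic on the closed half-plane $\operatorname{Re}s\ge1$. Since $Q$ is proper, (19) shows that $S-1$ decays faster than any power of $|s|$ there. Thus $S$ is bounded and $\log|S(1+i\omega)|$ is integrable. Poisson's inequality gives, for $x>0$,

$$
\pi x\log|S(1+x)|\le\int_{\mathbb R}\frac{x^2}{x^2+\omega^2}\log|S(1+i\omega)|\,d\omega .
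$$

Letting $x\to\infty$ and using conjugation symmetry, we obtain Bode's inequality

$$
\int_0^\infty\log|S(1+i\omega)|\,d\omega\ge0. \tag{21}
$$

We will contradict (21). From now on $s=1+i\omega$ with $\omega>0$. We have $|\zeta(s)-s|\le|b|+C|c|/|s|$. So for $\omega\ge|c|$,

$$
|\zeta(s)-i\omega|\le C,\qquad C^{-1}e^{\sqrt{\omega/2}}\le|D(s)|,\ |D(\zeta(s))|\le Ce^{\sqrt{\omega/2}}. \tag{22}
$$

**Step 2: the controller has high gain.** Fix $\omega_0\ge1$ so large that, for $\omega\ge\omega_0$, Lemma 7 applies at $s$ and $|\int e^{-s\theta}d\mu|\le\delta/4$. Put $R=\delta|c|/2$ and assume $|b|\le R/2$.

Apply Lemma 6 with $\omega_1=\omega$, any admissible $\omega_2$, and $w_2=0$. It shows that every $m$ with $|m|\le R$ occurs in (20). Thus

$$
-Q(s)\ne D(\zeta')\qquad\text{if }\omega\ge\omega_0\text{ and }|\zeta'-s|\le R. \tag{23}
$$

The entire function $D$ has order $1/2$, so it maps onto $\mathbb C$ by Hadamard's theorem. It is also an open map. With $s_0=1+i\omega_0$, the image of $\{|\zeta'-s_0|<R\}$ therefore contains the closed disc of radius $|D(s_0)|$ about $0$ once $|c|$ is large. By (23), $|Q(s_0)|>|D(s_0)|$, where $|Q|=\infty$ at poles.

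Suppose $|Q(s)|=|D(s)|$ for some $\omega\in[\omega_0,|c|^{3/2}]$. Then $-Q(s)=e^vD(s)$ with $|v|\le\pi$. Lemma 7 gives $-Q(s)=D(\zeta')$ with $|\zeta'-s|\le C|c|^{3/4}\le R$, contrary to (23). By continuity, $|Q(s)|>|D(s)|$ at $\omega=|c|^{3/2}$.

Define $B$ and $\Omega$ by

$$
B=\sup_{\omega\ge|c|}\ \omega^{-2}\min\{|Q(s)|,\,|D(\zeta(s))|\}=e^{\sqrt{\Omega/2}} .
$$

The supremum is finite because $Q$ is proper. By the preceding paragraph and (22), for large $|c|$ we have $B>1$ and

$$
\Omega\ge\tfrac12|c|^{3/2}\ge16|c|. \tag{24}
$$

**Step 3: high and intermediate frequencies.** For $\omega\ge4\Omega$ we have $\omega^2B\le\omega^2e^{\sqrt{\omega/8}}<|D(\zeta(s))|$. Hence $|Q(s)|\le\omega^2B$, and

$$
|Q(s)/D(\zeta(s))|\le C\omega^2e^{-\sqrt{\omega/8}}\le\tfrac12 .
$$

It follows that

$$
\int_{4\Omega}^\infty\log|S(1+i\omega)|\,d\omega\le C. \tag{25}
$$

Next we show that

$$
|S(s)|\le\sqrt\omega\qquad(\omega\ge|c|). \tag{26}
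$$

Otherwise $-Q(s)=e^vD(\zeta(s))$ with $|v|\le2\omega^{-1/2}$. Lemma 7 and (22) then give $-Q(s)=D(\zeta')$ with $|\zeta'-s|\le C\le R$, contrary to (23).

**Step 4: coupling two frequencies.** Write $s_j=1+i\omega_j$, $\zeta_j=\zeta(s_j)$, $D_j=D(\zeta_j)$ and $Q_j=Q(s_j)$. Choose $\omega_2\ge|c|$ with $Q_2$ finite and

$$
\Lambda:=\min(|Q_2|,|D_2|)\ge\omega_2^2B/2 .
$$

By (22), $\omega_2\ge\Omega$. Let $0<\omega_1\le\Omega/16$ with $Q_1$ finite, and put $\nu=\min(1,\omega_1)$. By (24), $|\zeta_1|\le\Omega/16+C|c|\le\Omega/8$. Hence

$$
|D_1|\le(1+\beta)e^{\sqrt{|\zeta_1|}}\le(1+\beta)B^{1/2}\le\Lambda/4,\qquad|\zeta_1-\zeta_2|\le2\omega_2. \tag{27}
$$

Let $V$ be any complex $2\times2$ matrix with entries of modulus at most $\nu$. Since $2/|c|\le\delta$, Lemma 6 gives a density of period $T=2\pi/(\omega_2-\omega_1)$ with

$$
c\int e^{-s_j\theta}(\varrho(t,\theta)-1)\,d\mu=\sum_{l=1}^2V_{lj}\,e^{(s_l-s_j)t}\qquad(j=1,2).
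$$

For this density, $y=\sum_je^{s_jt}Y_j(x)$ solves the relaxed PDE whenever

$$
Y''=\big(\operatorname{diag}(\zeta_1,\zeta_2)-V\big)Y .
$$

We choose $V$ so that the eigenvalues $\zeta_1,\zeta_2$ are unchanged. For complex $\vartheta$ with $|\vartheta|\le\vartheta_0:=\nu^2/(8\omega_2^2)$, let

$$
\Pi=\begin{pmatrix}1-\vartheta&\eta\\\eta&\vartheta\end{pmatrix},\qquad\eta^2=\vartheta(1-\vartheta),\qquad V=(\zeta_1-\zeta_2)\big(\operatorname{diag}(1,0)-\Pi\big).
$$

The entries of $V$ have modulus at most $2\omega_2\sqrt{2\vartheta_0}=\nu$. Moreover $\Pi^2=\Pi$, and

$$
\operatorname{diag}(\zeta_1,\zeta_2)-V=\zeta_1\Pi+\zeta_2(I-\Pi).
$$

For $Z\in\mathbb C^2$, put

$$
Y=\big(\varphi_{\zeta_1}\Pi+\varphi_{\zeta_2}(I-\Pi)\big)Z,\qquad\xi=-\sum_je^{s_jt}(s_jI-F)^{-1}GZ_j .
$$

The PDE, the condition at $x=0$ and the equation for $\xi$ all hold. The remaining condition, at $x=1$, reads

$$
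\big(D_1\Pi+D_2(I-\Pi)+\operatorname{diag}(Q_1,Q_2)\big)Z=0 .
$$

The determinant of this matrix is

$$
(D_1+Q_1)(D_2+Q_2)+\vartheta\,(D_2-D_1)(Q_2-Q_1).
$$

A zero would give a solution as in the proposition, with $\lambda=e^{s_1T}$. So there is no zero in $|\vartheta|\le\vartheta_0$, which means

$$
|D_1+Q_1|\,|D_2+Q_2|>\vartheta_0\,|D_2-D_1|\,|Q_2-Q_1|. \tag{28}
$$

We deduce that $|D_1+Q_1|\ge\vartheta_0\Lambda/8$. This is clear if $|D_1+Q_1|\ge\Lambda/4$. Otherwise $|Q_1|\le\Lambda/2$ by (27), and the right side of (28) is at least $\vartheta_0|D_2||Q_2|/4$. The claim then follows from $|D_2||Q_2|\ge\frac12\Lambda|D_2+Q_2|$.

Thus $|D_1+Q_1|\ge\nu^2B/128$. With (27), we obtain

$$
|S(1+i\omega_1)|\le\frac{C\,e^{-\sqrt{\Omega/8}}}{\min(1,\omega_1)^2}\qquad(0<\omega_1\le\Omega/16). \tag{29}
$$

At poles of $Q$ this also holds, because $S$ vanishes there.

**Step 5: contradiction.** By (29), (26) and (25),

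$$
\int_0^\infty\log|S(1+i\omega)|\,d\omega\le\frac\Omega{16}\Big(C-\sqrt{\Omega/8}\Big)+2\Omega\log(4\Omega)+C .
$$

By (24), the right side is negative for large $|c|$. This contradicts (21). ∎

### 6.3 From a density to a smooth delay

Fix $c$ and the controller, and take $T,\varrho,\lambda$ from Proposition 8. Replacing $T$ by a multiple and $\lambda$ by the corresponding power, assume $T>h_M$.

There are smooth $T$-periodic functions $h_n$, with values in $[h_m,h_M]$, such that

$$
\int_0^T\Psi(t,h_n(t))\,dt\to\int_0^T\!\!\int\Psi(t,\theta)\varrho(t,\theta)\,d\mu\,dt\qquad\text{for all continuous }\Psi. \tag{30}
$$

To construct them, divide both $[0,T]$ and $[h_m,h_M]$ into $n$ equal cells. In the time cell starting at $t_i$, let $h_n$ visit the midpoint of each delay cell for a fraction of time equal to its mass under $\varrho(t_i,\cdot)\mu$. Then mollify periodically at a sufficiently small scale. Uniform continuity gives (30).

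Let $U_n$ and $U$ be the time-$T$ maps of the loop with delay $h_n$ and of the relaxed loop. They act on the complex space $C([-h_M,0];L^2)\times\mathbb C^{\dim\xi}$, and $\lambda$ is an eigenvalue of $U$.

We use the spectral approximation theorem for collectively compact operators [15, Ch. 4]: *if $U_n\to U$ strongly and the union of the images of the unit ball under the $U_n$ is relatively compact, then every nonzero eigenvalue of $U$ is a limit of eigenvalues of $U_n$.*

**Compactness.** Consider solutions with controller (5) whose initial values and total sources are uniformly bounded. By Lemma 4 and (8),

$$
|u(t)|+|z(t)|\le C\big(1+t^{-1/4}\|y(0)\|\big)\qquad(0<t\le T).
$$

By (7), (8) and $\|A^{1/8}e^{-tA}\|\le Ct^{-1/8}$, the norms $\|A^{1/8}y(t)\|$ are uniformly bounded on $[t_0,T]$ for each $t_0>0$. On that interval $\xi$ is uniformly Lipschitz, and by (6) so is each fixed Fourier coefficient of $y$.

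By Arzelà–Ascoli, these solutions form a relatively compact set of continuous functions on $[t_0,T]$. If $y(0)=0$, we may take $t_0=0$. Taking $t_0=T-h_M$, and bounding the delayed sources by Lemma 4, gives the required compactness for $(U_n)$.

**Strong convergence.** Let $X=(y,\xi)$ and $X_n$ be the relaxed solution and the $h_n$-solution with the same initial data. Put

$$
f_n(t)=c\,y(t-h_n(t))-c\int y(t-\theta)\varrho(t,\theta)\,d\mu .
$$

The $f_n$ are uniformly bounded. By (30), they tend weakly to zero in $L^2(0,T;L^2)$.

Let $\mathcal Gf_n$ be the response to the source $f_n$ of the loop with no reaction term and zero initial values. By Lemma 4, $\mathcal G$ is bounded from $L^2(0,T;L^2)$ to continuous functions, so $\mathcal Gf_n\to0$ weakly. By the compactness just proved, the convergence is uniform on $[0,T]$.

The function $X_n-X-\mathcal Gf_n$ solves the $h_n$-loop with zero history and a source bounded by $(|b|+|c|)\sup_{[0,T]}\|\mathcal Gf_n\|$. By Lemma 4, $X_n\to X$ uniformly. Hence $U_n\to U$ strongly.

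For large $n$, the operator $U_n$ therefore has an eigenvalue of modulus greater than $e^{T/2}$. Since $h_n$ is $T$-periodic, the corresponding solution is multiplied by this eigenvalue over each period. Its real or imaginary part has the growth asserted in Theorem 3. ∎
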